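\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of higher order Buser inequalities]{A short proof of higher order Buser inequalities for the graph connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the higher order Buser inequalities of Liu, M\"unch and Peyerimhoff for the connection Laplacian on a nonnegatively curved graph. It consists of one application of the maximum principle and one test of an eigenvector against its largest block. The proof also improves the result: in the estimate of $\sqrt{\lambda_{kd}^\sigma}$ by the $k$-way Cheeger constant, the factor $4kd\sqrt{\log(2kd)}$ is replaced by $\frac{2e}{e-1}d$. This factor does not depend on $k$ and is optimal up to an absolute constant.

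\smallskip
\noindent \keywordsname: connection Laplacian; Buser inequality; Cheeger constants; discrete curvature; maximum principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the edges of a graph carry orthogonal or unitary $(d\times d)$-matrices, vectors at neighboring vertices can be compared by transporting them along the edges. Such an assignment $\sigma$ is called a signature, and the associated operator $\Delta^\sigma$ is the \emph{connection Laplacian} of Singer and Wu \cite{SW}. Liu, M\"unch and Peyerimhoff \cite{LMP} studied its eigenvalues $\lambda_1^\sigma\leq\lambda_2^\sigma\leq\cdots$ by means of two geometric notions. One is a curvature condition $CD^\sigma(K,\infty)$ in the spirit of Bakry and \'Emery \cite{BE}. The other is a Cheeger constant $h_k^\sigma$, which is small when the graph contains $k$ disjoint sets with small boundary on which $\sigma$ is nearly trivial in suitable frames. In this note, we give a simpler proof of their main theorem, in a stronger form.

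\subsection{Higher order Buser inequalities}
Consider a graph $G$ with $N$ vertices, edge weights $w$ and vertex measure $\mu$, and put $D_G^{nor}:=\max_{x}\max_{y\sim x}\mu(x)/w_{xy}$. For the normalized Laplacian of an unweighted $D$-regular graph, this number is $D$. The remaining definitions are recalled in Section \ref{section:setting}. The main theorem of \cite{LMP} (Theorems 1.1 and 5.1 there) states that $CD^\sigma(0,\infty)$ implies
\begin{equation}\label{eq:LMP}
\sqrt{\lambda_{kd}^\sigma}\leq 4\sqrt{D_G^{nor}}\;kd\sqrt{\log(2kd)}\;h_k^\sigma,\qquad 1\leq k\leq N.
\end{equation}
We prove the following estimate.

\begin{thm}[Higher order Buser inequalities]\label{thm:intro}
Under the condition $CD^\sigma(0,\infty)$,
\[
\sqrt{\lambda_{kd}^\sigma}\leq \frac{2e}{e-1}\sqrt{D_G^{nor}}\;d\,h_k^\sigma,\qquad 1\leq k\leq N.
\]
\end{thm}

Since $2e/(e-1)<3.2<4\sqrt{\log 2}$, this implies (\ref{eq:LMP}), with its constant, for all $k$ and $d$. Example \ref{example:cycles} shows that, whatever the values of $k$, $d$ and $D_G^{nor}$, the number $2e/(e-1)$ cannot be replaced by anything smaller than $\pi/2$.

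Buser's inequality \cite{Buser} originally concerned the first nonzero eigenvalue of a closed manifold. Ledoux \cite{Ledoux94,Ledoux04} proved it with the heat semigroup, and Klartag, Kozma, Ralli and Tetali \cite{KKRT} carried his method over to graphs. For the $k$-th eigenvalue of a manifold, Funano \cite{Funano} obtained an estimate with a factor of order $k^3$. Liu \cite{Liu} reduced the order to $k$, and Liu and Peyerimhoff \cite{LP} obtained order $k$ for the graph Laplacian. (These last two bounds hold even with the ordinary Cheeger constant in place of the $k$-way constant, and in that form they are not consequences of Theorem \ref{thm:intro}.) Magnetic Laplacians on manifolds are treated in \cite{ELMP}. For $k=2$, $d=1$ and the trivial signature, Theorem \ref{thm:intro} is \cite[Theorem 3.1]{LP}, with the same constant. We know of no earlier proof of (\ref{eq:LMP}) other than that in \cite{LMP}, and of no earlier version that is uniform in $k$.

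\subsection{Method and comparison with earlier proofs}
The proof in \cite{LMP} uses two semigroup interpolations to derive first a commutation estimate and then a reverse Poincar\'e inequality \cite[Theorem 3.20]{LMP}. The latter is dualized to an $\ell^1$ estimate, which is then converted into a sum over edges \cite[Lemmata 5.2 and 5.3]{LMP}. Finally, $kd$ test fields are expanded in eigenfunctions. Bessel's inequality and the pigeonhole principle produce a set whose test fields have, on average, a fraction $1/(kd)$ of their mass at or above $\lambda_{kd}^\sigma$. This small fraction is the source of the factor $kd\sqrt{\log(2kd)}$.

We keep the test fields of \cite{LMP}, and Ledoux's idea of integrating a gradient bound along the heat flow $P_t^\sigma=e^{t\Delta^\sigma}$. The chain of estimates above is replaced by two steps.
\begin{enumerate}
\item The maximum principle, applied to a single function, bounds the gradient of $P_t^\sigma f$ on each edge by the supremum norm of $f$.
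\item We compress $\mathrm{Id}-P_t^\sigma$ to the span of the test fields, take a top eigenvector $f$, and test its equation on the one set where $|f|$ is largest. The other $k-1$ sets enter only through the supremum norm of $f$, so they cost nothing.
\end{enumerate}

The contribution of this note is the use of the second step in this problem. The tools themselves are classical. Passing to the largest component of an eigenvector is the device behind Gershgorin's theorem \cite{Gershgorin}. Restricting an operator to step functions is familiar from the easy half of the higher order Cheeger inequalities \cite{LGT} and from metastability \cite{HS}. The first step is Bernstein's method of auxiliary functions; see \cite{BHLLMY} for parabolic maximum principle arguments on graphs. The bound it yields also follows from \cite[Theorem 3.20]{LMP}. Edgewise bounds of this kind were used by M\"unch \cite{Muench} to prove Buser's inequality under nonnegative Ollivier curvature.

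\subsection{Organization of the paper}
Section \ref{section:setting} collects the definitions. Section \ref{section:Buser} contains the complete proof, followed by a remark on negative curvature bounds and an example on optimality.

\section{The connection Laplacian, curvature and Cheeger constants}\label{section:setting}

All notions in this section are taken from \cite{LMP}.

\subsection{Basic setting}
Let $G=(V,E,w)$ be a finite simple graph with $N$ vertices, at least one edge, and symmetric edge weights $w_{xy}>0$, and let $\mu:V\to\mathbb{R}_{>0}$. Let $(\K,H)$ be either $(\mathbb{R},O(d))$ or $(\mathbb{C},U(d))$. A \emph{signature} $\sigma$ attaches to each oriented edge $(x,y)$ a matrix $\sigma_{xy}\in H$, subject to $\sigma_{yx}=\sigma_{xy}^{-1}$. We write $a\cdot b:=a^T\overline{b}$ and $|a|^2:=a\cdot a$ for $a,b\in\K^d$. Vector fields $f,g:V\to\K^d$ have the inner product $\langle f,g\rangle_\mu:=\sum_{x}\mu(x)f(x)\cdot g(x)$.

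\subsection{Connection Laplacian}
For a vector field $f$, set
\[
\nabla_{xy}f:=\sigma_{xy}f(y)-f(x),\qquad
\Delta^\sigma f(x):=\frac{1}{\mu(x)}\sum_{y\sim x}w_{xy}\nabla_{xy}f.
\]
The graph Laplacian $\Delta$ on scalar functions is given by the same formula with $\sigma\equiv 1$. Since $\nabla_{yx}f=-\sigma_{yx}\nabla_{xy}f$, combining the two orientations of each edge gives
\begin{equation}\label{eq:parts}
-\langle\Delta^\sigma f,g\rangle_\mu=\sum_{\{x,y\}\in E}w_{xy}\,\nabla_{xy}f\cdot\nabla_{xy}g.
\end{equation}
Thus $-\Delta^\sigma$ is self-adjoint, with eigenvalues $0\leq\lambda_1^\sigma\leq\cdots\leq\lambda_{Nd}^\sigma$. We put $P_t^\sigma:=e^{t\Delta^\sigma}$.

\subsection{Curvature dimension inequalities with signatures}
Define
\begin{align}
2\Gamma^\sigma(f,g)&:=\Delta(f\cdot g)-f\cdot\Delta^\sigma g-\Delta^\sigma f\cdot g,\label{eq:Gamma}\\
2\Gamma_2^\sigma(f,g)&:=\Delta\Gamma^\sigma(f,g)-\Gamma^\sigma(f,\Delta^\sigma g)-\Gamma^\sigma(\Delta^\sigma f,g),\label{eq:Gamma2}
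\end{align}
and write only one argument when $f=g$. Expanding (\ref{eq:Gamma}) and using $|\sigma_{xy}f(y)|=|f(y)|$, we get
\begin{equation}\label{eq:GammaEdges}
2\Gamma^\sigma(f)(x)=\frac{1}{\mu(x)}\sum_{y\sim x}w_{xy}|\nabla_{xy}f|^2.
\end{equation}

\begin{definition}[$CD^\sigma$ inequality]
For $K\in\mathbb{R}$, the condition $CD^\sigma(K,\infty)$ means that $\Gamma_2^\sigma(f)\geq K\Gamma^\sigma(f)$ on $V$ for every vector field $f$.
\end{definition}

\subsection{Cheeger constants with signatures}
For a $(d\times d)$-matrix $A$ with columns $A^1,\ldots,A^d$, let $|A|_{2,1}:=\frac1d\sum_{l=1}^d|A^l|$. By the triangle inequality,
\begin{equation}\label{eq:norm}
|Ac|\leq d\,|A|_{2,1}\quad\text{for every unit vector }c\in\K^d.
\end{equation}
For $S\subseteq V$, let $E_S$ be the set of edges with both ends in $S$, let $|E(S,V\setminus S)|$ be the total weight of the edges with exactly one end in $S$, and let $\mu(S):=\sum_{x\in S}\mu(x)$.

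\begin{definition}[Frustration index and Cheeger constants]
We set
\begin{align*}
\iota^\sigma(S)&:=\min_{\tau:S\to H}\sum_{\{x,y\}\in E_S}w_{xy}|\sigma_{xy}\tau(y)-\tau(x)|_{2,1},\\
h_k^\sigma&:=\min_{S_1,\ldots,S_k}\;\max_{1\leq i\leq k}\frac{\iota^\sigma(S_i)+|E(S_i,V\setminus S_i)|}{\mu(S_i)},
\end{align*}
where $S_1,\ldots,S_k$ range over nonempty, pairwise disjoint subsets of $V$.
\end{definition}

\section{Buser inequalities}\label{section:Buser}

We now prove Theorem \ref{thm:intro} from the Introduction, and with it (\ref{eq:LMP}).

\begin{thm}[Main Theorem]\label{thm:main}
If $(G,\mu,\sigma)$ satisfies $CD^\sigma(0,\infty)$ and $1\leq k\leq N$, then
\begin{equation}\label{eq:main}
\sqrt{\lambda_{kd}^\sigma}\leq \frac{2e}{e-1}\sqrt{D_G^{nor}}\;d\,h_k^\sigma.
\end{equation}
\end{thm}

Curvature enters only through the following lemma.

\begin{lemma}\label{lemma:gradient}
Assume $CD^\sigma(0,\infty)$, and let $f$ be a vector field with $|f|\leq1$ on $V$. Then $|\nabla_{xy}P_t^\sigma f|\leq\sqrt{D_G^{nor}/t}$ for all $x\sim y$ and $t>0$.
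\end{lemma}

\begin{proof}
Let $u:=P_t^\sigma f$. As $\partial_tu=\Delta^\sigma u$, the definitions (\ref{eq:Gamma}) and (\ref{eq:Gamma2}) say that $(\Delta-\partial_t)|u|^2=2\Gamma^\sigma(u)$ and $(\Delta-\partial_t)\Gamma^\sigma(u)=2\Gamma_2^\sigma(u)$. Hence
\[
F:=|u|^2+2t\,\Gamma^\sigma(u)\quad\text{satisfies}\quad(\Delta-\partial_t)F=4t\,\Gamma_2^\sigma(u)\geq0.
\]
For $\varepsilon,T>0$, the maximum of $F-\varepsilon t$ over $V\times[0,T]$ is therefore attained at $t=0$, since at a maximum point with $t>0$ we would have $\Delta F\leq0$ and $\partial_tF\geq\varepsilon$. Letting $\varepsilon\to0$, we obtain $F\leq\max_V|f|^2\leq1$. By (\ref{eq:GammaEdges}), this gives $t\,w_{xy}|\nabla_{xy}u|^2\leq\mu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\lambda_{kd}^\sigma>0$, and we set $t:=1/\lambda_{kd}^\sigma$. Choose $S_1,\ldots,S_k$ attaining $h_k^\sigma$ and $\tau_i:S_i\to H$ attaining $\iota^\sigma(S_i)$, and extend each $\tau_i$ by zero to $V$. Consider the space of vector fields
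\[
W:=\{\tau_1c_1+\cdots+\tau_kc_k\mid c_1,\ldots,c_k\in\K^d\}.
\]
The field $\sum_i\tau_ic_i$ has constant length $|c_i|$ on $S_i$ and vanishes outside $\bigcup_iS_i$. In particular, $\dim W=kd$.

The $kd$-th smallest eigenvalue of the self-adjoint operator $\mathrm{Id}-P_t^\sigma$ is $1-e^{-1}$. By the min-max principle, the restriction of its Hermitian form to $W$ has an eigenvalue $\theta\geq1-e^{-1}$. That is, some nonzero $f=\sum_i\tau_ic_i$ satisfies
\begin{equation}\label{eq:eigen}
\langle f-P_t^\sigma f,g\rangle_\mu=\theta\langle f,g\rangle_\mu\quad\text{for all }g\in W.
\end{equation}
Pick $j$ with $|c_j|$ maximal, scale $f$ so that $|c_j|=1$, and take $g:=\tau_jc_j$. Then $|f|\leq1$ on $V$ and $\langle f,g\rangle_\mu=\mu(S_j)$. Since $f-P_t^\sigma f=-\int_0^t\Delta^\sigma P_s^\sigma f\,ds$, we obtain from (\ref{eq:eigen}), (\ref{eq:parts}) and Lemma \ref{lemma:gradient} that
\begin{equation}\label{eq:key}
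\begin{split}
\theta\,\mu(S_j)&=\int_0^t\sum_{\{x,y\}\in E}w_{xy}\,\nabla_{xy}P_s^\sigma f\cdot\nabla_{xy}g\;ds\\
&\leq2\sqrt{D_G^{nor}t}\sum_{\{x,y\}\in E}w_{xy}|\nabla_{xy}g|.
\end{split}
\end{equation}
On edges inside $S_j$, we have $|\nabla_{xy}g|\leq d\,|\sigma_{xy}\tau_j(y)-\tau_j(x)|_{2,1}$ by (\ref{eq:norm}). On edges leaving $S_j$ we have $|\nabla_{xy}g|=1$, and on all other edges $\nabla_{xy}g=0$. So the last sum is at most
\[
d\,\iota^\sigma(S_j)+|E(S_j,V\setminus S_j)|\leq d\,h_k^\sigma\,\mu(S_j).
\]
Hence $1-e^{-1}\leq\theta\leq2\sqrt{D_G^{nor}/\lambda_{kd}^\sigma}\;d\,h_k^\sigma$, which is (\ref{eq:main}).
\end{proof}

\begin{remark}[Negative lower curvature bounds]
Suppose that only $CD^\sigma(-K,\infty)$ holds, with $K\geq0$. In the proof of Lemma \ref{lemma:gradient}, take $F:=|u|^2+a(t)\Gamma^\sigma(u)$ with $a(t):=2t/(1+2Kt)$. Then
\[
(\Delta-\partial_t)F\geq(2-a'-2Ka)\,\Gamma^\sigma(u)=\frac{4Kt}{(1+2Kt)^2}\,\Gamma^\sigma(u)\geq0,
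\]
and so $|\nabla_{xy}P_t^\sigma f|^2\leq D_G^{nor}(t^{-1}+2K)$. Thus (\ref{eq:key}) holds with $2\sqrt t+\sqrt{2K}\,t$ in place of $2\sqrt t$, and we conclude that, for $1\leq k\leq N$,
\[
\lambda_{kd}^\sigma\leq\frac{e}{e-1}\sqrt{D_G^{nor}}\;d\,h_k^\sigma\left(2\sqrt{\lambda_{kd}^\sigma}+\sqrt{2K}\right).
\]
\end{remark}

Finally, we check that (\ref{eq:main}) has the correct order in all of its parameters.

\begin{example}[Signed cycles]\label{example:cycles}
Let $G$ be the disjoint union of $k$ cycles of length $n\geq5$, with $w\equiv1$ and $\mu\equiv\nu>0$, so that $D_G^{nor}=\nu$. On each cycle, give one edge the signature $\mathrm{diag}(-1,1,\ldots,1)\in H$ and all other edges the identity. An unweighted cycle with constant vertex measure satisfies $CD^\sigma(0,\infty)$ for every signature \cite[Corollary 3.8]{LMP}, and hence so does $G$.

On each cycle, $-\Delta^\sigma$ splits into $d-1$ periodic scalar Laplacians, with eigenvalues $\frac4\nu\sin^2\frac{m\pi}{n}$, and one antiperiodic scalar Laplacian, with eigenvalues $\frac4\nu\sin^2\frac{(2m+1)\pi}{2n}$, where $0\leq m<n$. Therefore $\lambda_{kd}^\sigma=\frac4\nu\sin^2\frac{\pi}{2n}$. Taking the $k$ cycles as the sets $S_i$, with $\tau$ constantly the identity, gives $h_k^\sigma\leq2/(dn\nu)$. Consequently,
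\[
\sqrt{\lambda_{kd}^\sigma}\geq\left(n\sin\frac{\pi}{2n}\right)\sqrt{D_G^{nor}}\;d\,h_k^\sigma.
\]
Letting $n\to\infty$, we see that for any fixed $k$, $d$ and $D_G^{nor}$, the best constant in (\ref{eq:main}) lies between $\pi/2$ and $2e/(e-1)$.
\end{example}

\end{document}
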